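# A Talay–Tubaro expansion for rough differential equations driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading term of the weak error of one-step schemes for differential equations driven by multidimensional fractional Brownian motion, for every Hurst parameter $H\in(1/4,1/2)$. The error is $\mathcal C h^{4H-1}+O(h^{4H-1+\delta})$, with $\mathcal C$ and $\delta>0$ explicit. The result covers the Wong–Zakai, modified Euler, simplified Milstein, Crank–Nicolson and Runge–Kutta schemes. It shows that the weak rate $4H-1$ for the modified Euler scheme is optimal, as predicted by León, Liu and Tindel. It also yields an explicit scheme of strictly higher weak order that uses only the increments of the noise.

## 1. Introduction

Let $B$ be a $d$-dimensional fractional Brownian motion with $H\in(1/4,1/2)$. Consider the rough differential equation

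$$dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,dB^i_t,\qquad Y_0=x\in\mathbb R^m,\quad t\in[0,T],\tag{1}$$

driven by the canonical geometric lift of $B$. Write $\Phi^B_{s,t}$ for its flow. Throughout, the vector fields $V_i$ and the test function $\varphi$ belong to $C_b^\infty$. We study the error made in $E\varphi(Y_T)$ by a numerical scheme of step $h$.

### 1.1 Previous results

For $H=1/2$ the weak error was expanded by Talay and Tubaro [TT]. For $H>1/2$ the leading term for the modified Euler scheme was found by Hu, Liu and Nualart [HLN]. For $H<1/2$ the following is known.

* **Strong rates.** The Wong–Zakai and simplified Taylor schemes converge at every rate below $2H-\frac12$; see [FR2, BFRS, Hg], which build on [DNT]. For $H>1/3$, the modified Euler scheme has exact strong rate $2H-\frac12$ [LT].
* **Weak rates.** The best result is due to León, Liu and Tindel [LLT]. For $H>1/3$, the weak error of the modified Euler scheme is $O(h^{4H-1-\epsilon})$ for every $\epsilon>0$. They leave optimality open, writing "we believe that our rate is optimal for a generic test function". For $H\le1/3$, and for the other schemes, I know of no weak bound for (1) beyond those inherited from strong rates.
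* **Expected signatures.** For $H\in(1/4,1/2)$, Huber [Hb] recently obtained the rate $4H-1$, with a leading constant, for expected signatures of piecewise linear approximations. I claim no novelty for that case. Results on signatures do not transfer directly to (1), since the signature expansion of $\varphi(Y_T)$ need not converge.

### 1.2 Results

Put $h=T/n\le1$, $t_k=kh$, $I_k=[t_k,t_{k+1}]$ and $\Delta B_k=B_{t_{k+1}}-B_{t_k}$. Vector fields act as first-order operators, and their products are compositions. Write $\nabla_UW=\sum_aU^a\partial_aW$ and $V_z=\sum_{i=1}^dz^iV_i$. Let $\exp(U)$ be the time-one flow of $U$.

We consider schemes of the form

$$Y^h_0=x,\qquad Y^h_{k+1}=\Psi(Y^h_k;\Delta B_k,h^{2H},h).$$

A measurable map $\Psi(y;z,\tau,h)$ is *admissible* if it satisfies two conditions. First, for some $z_0>0$, the map $\Psi-y$ is smooth and bounded with all its derivatives on $\{|z|,|\tau|,|h|\le z_0\}$. Second, at $(z,\tau,h)=0$,

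$$\Psi=y,\quad \partial_{z^i}\Psi=V_i,\quad\partial_h\Psi=V_0,\quad\Big(\partial_\tau+\tfrac12\sum_i\partial_{z^i}^2\Big)\Psi=\tfrac12\sum_i\nabla_{V_i}V_i .\tag{2}$$

The following schemes are admissible:

* the Wong–Zakai scheme $\Psi=\exp(V_z+hV_0)$;
* the modified Euler scheme $\Psi=y+V_z+hV_0+\frac\tau2\sum_i\nabla_{V_i}V_i$ of [HLN, LT, LLT];
* the simplified Milstein scheme $\Psi=y+V_z+hV_0+\frac12\nabla_{V_z}V_z$;
* every Taylor or Runge–Kutta method of classical order at least 2, applied with step one to $V_z+hV_0$. Implicit methods may be defined arbitrarily for large $z$.

Let $\Theta=\exp(\frac12(V_z+hV_0))$. Define the *midpoint defect* $\mathcal E$ by

$$\Psi=\Theta\circ(\mathrm{id}+\mathcal E)\circ\Theta .$$

By (2) and Taylor's formula,

$$\mathcal E(\cdot\,;\varepsilon\xi,\varepsilon^2,0)=\varepsilon^2U_2(\xi)+\varepsilon^3U_3(\xi)+\varepsilon^4U_4(\xi)+O(\varepsilon^5).$$

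Each vector field $U_q(\xi)$ is a polynomial in $\xi\in\mathbb R^d$, of degree at most $q$ and with the parity of $q$. Comparing $\Psi$ with $\Theta\circ\Theta$ gives

$$U_2(\xi)=\sum_{i,j}N_{ij}(\xi^i\xi^j-\delta_{ij}),\qquad N_{ij}=\tfrac12\partial_{z^i}\partial_{z^j}\Psi|_0-\tfrac14(\nabla_{V_i}V_j+\nabla_{V_j}V_i).$$

With $\xi$ standard Gaussian, put $N_0=E\,U_4(\xi)-\sum_{i,j}\nabla_{N_{ij}}N_{ij}$.

Let $a(u)=|u|^{2H}$, $\sigma_l=a(l+1)-a(l)$ and $\rho(l)=\frac12(\sigma_l-\sigma_{l-1})$. Define the finite positive constants

$$\lambda=\sum_{l\in\mathbb Z}\rho(l)^2,\qquad \nu=\sum_{l\in\mathbb Z}\int_l^{l+1}(a'(u)-\sigma_l)^2du,\qquad c=\frac{\lambda+\nu}4 .$$

Finally, set

$$\mathcal W=\sum_{i,j=1}^d[V_i,V_j]^2,\qquad \mathcal L=\lambda\sum_{i,j=1}^dN_{ij}^2+N_0-\frac c4\,\mathcal W,\qquad \delta=\min\{H(1-2H),\,2H-\tfrac12\}.$$

**Theorem 1.** *For every $H\in(1/4,1/2)$, every $T>0$ and every admissible scheme,*

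$$E\varphi(Y^h_n)-E\varphi(Y_T)=h^{4H-1}\,\mathcal C_T(\varphi)+O(h^{4H-1+\delta}),$$

*where*

$$\mathcal C_T(\varphi)=\int_0^TE\big[\mathcal L(\varphi\circ\Phi^B_{s,T})(Y_s)\big]\,ds .$$

**Corollary 2 (optimality).** *Suppose some coefficient of $\mathcal L$ is nonzero at $x$. Then, for every sufficiently small $T$, the weak error is of exact order $h^{4H-1}$ for all $\varphi$ outside a closed hyperplane of $C_b^\infty$. The hypothesis holds:*

1. *for the modified Euler scheme, whenever $(V_i(x),\nabla V_i(x))_{1\le i\le d}$ lies outside a proper algebraic set;*
2. *for the other schemes listed above, whenever $[V_i,V_j](x)\ne0$ for some $i,j\ge1$.*

In particular, an admissible scheme has weak order better than $4H-1$ for all $x,T,\varphi$ if and only if $\mathcal L=0$. Section 5 also gives an equation for which the rate is exact at every $T$.

**Corollary 3 (higher order).** *The scheme*

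$$\Psi=\Theta\circ\exp\Big(\sqrt{c/\lambda}\,\sum_{i<j}z^iz^j[V_i,V_j]\Big)\circ\Theta$$

*has weak error $O(h^{4H-1+\delta})$. This remains true if each exponential is replaced by one step of the classical fourth-order Runge–Kutta method. Moreover, for every admissible scheme,*

$$\frac{2^{4H-1}E\varphi(Y^{h/2}_{2n})-E\varphi(Y^h_n)}{2^{4H-1}-1}=E\varphi(Y_T)+O(h^{4H-1+\delta}).$$

Compared with [LLT], we remove the loss $\epsilon$, identify the leading term, prove optimality, treat general schemes and cover all $H>1/4$. We assume smooth data, whereas [LLT] needs only $C_b^4$. The exponent $\delta$ is not claimed to be optimal.

### 1.3 Method

The main idea comes from the work of Nourdin, Réveillac and Swanson [NRS] on Stratonovich sums at $H=1/6$. They expand each step about its midpoint, write the error as a weighted Hermite variation, and evaluate it by Gaussian integration by parts. Three things then happen:

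* an increment contracted with the weight has size $h^{2H}$ rather than $h^H$;
* the leading contractions with the weight cancel by symmetry;
* contractions between increments survive and produce a Brownian term.

We apply this mechanism to weights built from the flow of (1). We combine it with two classical devices: Slepian–Kahane interpolation of covariances, and perturbed test functions [K]. No stability estimate or Malliavin derivative of the scheme itself is needed.

## 2. Preliminaries

Constants may depend on $H,T,V,\varphi,\Psi$ and on fixed operators and exponents. They never depend on $h$, on the parameter $\theta$ below, or on times and points of evaluation.

### 2.1 Covariances

Let $B^h$ be the piecewise linear interpolation of $B$ with mesh $h$. For $k,l\in\mathbb Z$ put $Q_{kl}=I_k\times I_l$. Each coordinate of $\dot B^h$ has covariance

$$r_h(s,t)=h^{2H-2}\rho(l-k)\quad\text{on }Q_{kl}.$$

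This formula defines $r_h$ almost everywhere on $\mathbb R^2$. If $b_h$ is the bilinear interpolation of $a(t-s)$ on $(h\mathbb Z)^2$, then $r_h=-\frac12\partial_s\partial_tb_h$.

Let $\tilde B$ be an independent copy of $B$. For $\theta\in[0,1]$ set

$$X=X^{h,\theta}=\sqrt\theta\,B^{h/2}+\sqrt{1-\theta}\,\tilde B^h,$$

$$r=\theta r_{h/2}+(1-\theta)r_h,\qquad b=\theta b_{h/2}+(1-\theta)b_h,\qquad\Gamma=r_{h/2}-r_h .$$

We have

$$|r|+|\Gamma|\le Ch^{2H-2}(1+|k-l|)^{2H-2}\ \text{ on }Q_{kl},\qquad\iint_{Q_{kl}}\Gamma=0 .\tag{3}$$

The identity holds because $B^h$ and $B^{h/2}$ have the same increments over each $I_k$. Since $\partial_sb_h(s,t)\to0$ as $|t|\to\infty$, we also have

$$\int_{\mathbb R}r(s,v)\,dv=\int_{\mathbb R}\Gamma(s,v)\,dv=0,\qquad\int_{-\infty}^tr(s,v)\,dv=-\tfrac12\partial_sb(s,t).\tag{4}$$

By (3), $\int_{\mathbb R}|r(s,v)|\,dv\le Ch^{2H-1}$, and for every bounded $f$,

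$$\Big|\iint_{Q_{kl}}f\,\Gamma\Big|\le Ch^{2H}(1+|k-l|)^{2H-2}\operatorname*{osc}_{Q_{kl}}f .\tag{5}$$

Oscillations are taken over open squares.

### 2.2 Input from rough path theory

Fix $p_0\in(1/H,4)$ and $q_0\in((H+\frac12)^{-1},2)$ with $1/p_0+1/q_0>1$. This is possible because $H>1/4$. Fix also $\rho_0\in(\frac1{2H},\frac{p_0}2)$. We use three published facts.

**(R1)** [FV, Ch. 15]. The lifts of $B^h$ converge in probability, in $p_0$-variation, to the lift of $B$. The covariances of $B$ and $B^h$ have uniformly bounded two-dimensional $\rho_0$-variation. The Cameron–Martin space of $B$ embeds continuously in the space of paths of finite $q_0$-variation.

**(R2)** [FV, §9.4 and Ch. 11]. For a geometric $p_0$-rough driver, (1) generates a smooth flow $\Phi_{s,t}$. Each spatial derivative of positive order is bounded in terms of that order, $V$, $T$ and the $p_0$-variation norm of the driver on $[s,t]$. The flow and its derivatives are continuous in $(s,t)$ and in the driver, locally uniformly in space.

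**(R3)** [CLL], in the uniform form of [FR1, §3]. Consider a continuous centred Gaussian process with independent components. Suppose that the $\rho_0$-variation of its covariance, and the norm of its Cameron–Martin embedding into $q_0$-variation, are at most $K$. Then $[0,T]$ can be cut into $N_*$ random intervals, on each of which the lift has $p_0$-variation norm at most $C$, with

$$P(N_*>u)\le C\exp(-u^{2/q_0}/C),\qquad C=C(p_0,q_0,\rho_0,K).$$

For a given driver, put $P_{s,t}f=f\circ\Phi_{s,t}$. Thus $P_{s,t}P_{t,u}=P_{s,u}$.

**Lemma 4.** *For each $k$, all moments of $\sup_{s\le t}\|P_{s,t}\|_{C_b^k\to C_b^k}$ are bounded uniformly over the drivers $X^{h,\theta}$ and $B$.*

*Proof.* The covariance of $X$ is a convex combination of those of $B^h$ and $B^{h/2}$. Every element of its Cameron–Martin unit ball has the form $\sqrt\theta g^{h/2}+\sqrt{1-\theta}\tilde g^h$, with $g,\tilde g$ in the unit ball for $B$. Piecewise linear interpolation increases $q_0$-variation by at most a factor 3. So (R3) applies uniformly.

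By (R2) and the chain rule, $P_{s,t}$ has norm at most $C_k$ when $[s,t]$ lies in one of the $N_*$ intervals. The supremum is therefore at most $C_k^{N_*}$. This has uniformly bounded moments because $2/q_0>1$. ∎

### 2.3 Chains

Let $\mathcal A$ be the algebra of linear differential operators with $C_b^\infty$ coefficients. A *chain* is a functional of the driver of the form

$$G=(P_{s_0,s_1}A_1P_{s_1,s_2}\cdots A_jP_{s_j,T}\,\varphi)(y),\qquad 0\le s_0\le\dots\le s_j\le T,\quad A_i\in\mathcal A .$$

Spatial derivatives of chains are chains. When $s_0=0$ and $y=x$, we write

$$\langle A_1(s_1)\cdots A_j(s_j)\rangle=E\,G(X).$$

We write $\langle\cdots\rangle_B$ when the driver is $B$. In this notation, $\mathcal C_T(\varphi)=\int_0^T\langle\mathcal L(s)\rangle_B\,ds$.

For Lipschitz drivers, variation of constants gives the derivative in a Lipschitz direction $g$:

$$\partial_gP_{s,t}=\sum_i\int_s^tP_{s,v}V_iP_{v,t}\,\dot g^i_v\,dv.$$

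Hence $\partial_gG=\sum_i\int_0^TD^i_vG\,\dot g^i_v\,dv$. Here $D_v^iG$ is the chain obtained by inserting $V_i$ at time $v$, and it is zero for $v<s_0$. By Lemma 4, every finite product $G$ of chains satisfies

$$\|\partial_{g_1}\cdots\partial_{g_q}G(X)\|_{L^p}\le C_{p,q}\prod_{i=1}^q\|\dot g_i\|_{L^1}\qquad(q\ge0,\ p<\infty)\tag{6}$$

for deterministic directions $g_i$.

The process $X$ is finite-dimensional. So (6) justifies ordinary Gaussian integration by parts: if $Z$ is centred and jointly Gaussian with $X$, then

$$E[G\,Z]=E[\partial_gG],\qquad g_v=E[X_vZ].\tag{7}$$

The next lemma says that the expectation of a chain varies by $O(h^{2H})$ over one step, although the chain itself typically varies by $h^H$.

**Lemma 5.** *The function $\langle A_1(s_1)\cdots A_j(s_j)\rangle$ is Lipschitz on $\{0\le s_1\le\dots\le s_j\le T\}$, with constant $Ch^{2H-1}$.*

*Proof.* For $u<s<t$, the flow equation gives

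$$\partial_s(P_{u,s}AP_{s,t})=P_{u,s}[V_0,A]P_{s,t}+\sum_{i=1}^dP_{u,s}[V_i,A]P_{s,t}\,\dot X^i_s .$$

Let $G_i$ be the chain in which the operator $A$ at time $s$ is replaced by $[V_i,A]$. By (7), almost everywhere,

$$\partial_s\,EG=EG_0+\sum_{i=1}^d\int_0^Tr(s,v)\,E[D^i_vG_i]\,dv .\tag{8}$$

The expectations on the right are bounded, and $\int|r(s,v)|\,dv\le Ch^{2H-1}$. ∎

We now interpolate in $\theta$. For a chain $F$ and $0<\theta<1$,

$$\frac d{d\theta}F(X)=\sum_i\int_0^TD^i_sF\,\Big(\frac{\dot B^{h/2,i}_s}{2\sqrt\theta}-\frac{\dot{\tilde B}{}^{h,i}_s}{2\sqrt{1-\theta}}\Big)ds .$$

Taking expectations and applying (7) gives

$$\frac d{d\theta}EF(X)=\frac12\iint_{[0,T]^2}K\,\Gamma,\qquad K(s,t)=\sum_iE[D_s^iD^i_tF].\tag{9}$$

**Lemma 6.** *For $A\in\mathcal A$ and $s\in[0,T]$, we have $|\langle A(s)\rangle-\langle A(s)\rangle_B|\le Ch^{4H-1}$. Moreover, for any points $s_k\in I_k$,*

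$$h\sum_{k=0}^{n-1}\langle A(s_k)\rangle=\int_0^T\langle A(s)\rangle_B\,ds+O(h^{4H-1}).\tag{10}$$

*Proof.* Apply (9) to $F=(P_{0,t_j}AP_{t_j,T}\varphi)(x)$. Inside a square $Q_{kl}$, the position of $s$ and $t$ relative to $t_j$ is fixed. Also $K$ is continuous across $s=t$ there, because both inserted fields are $V_i$. By Lemma 5, $K$ has oscillation $O(h^{2H})$ on each square. By (5),

$$\Big|\frac d{d\theta}EF\Big|\le Cnh^{4H}\le Ch^{4H-1}.$$

Moving $s$ to a nearest grid point changes $\langle A(s)\rangle$ by $O(h^{2H})$, and $h^{2H}\le h^{4H-1}$. Hence, for every $s$, the quantity $\langle A(s)\rangle$ varies by $O(h^{4H-1})$ as $\theta$ ranges over $[0,1]$.

The processes $X^{h,1}$ and $X^{h/2,0}$ have the same law, so we may sum this bound over the meshes $2^{-i}h$. By (R1), (R2) and the uniform integrability in Lemma 4, the limit is $\langle A(s)\rangle_B$. This proves the first claim. Together with Lemma 5 it gives (10). ∎

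Taking $A=1$ already gives the weak rate $4H-1$ for the Wong–Zakai scheme.

### 2.4 Windows

Put $R=\lceil h^{-H}\rceil$ and $\omega=h^{H(1-2H)}\le h^\delta$. Then

$$R^{2H-1}+Rh^{2H}+Rh+h^{1-2H}\le C\omega .$$

Call $k$ *interior* if the window $\Lambda_k=[t_{k-3R},t_{k+3R+1}]$ lies in $[0,T]$. Only $O(n\omega)$ indices are not interior. Lemma 5 gives the following freezing rule.

**(F)** Moving times within $\Lambda_k$, while keeping the order of the operators, changes $\langle\cdots\rangle$ by $O(\omega)$.

## 3. The Wong–Zakai scheme

**Proposition 7.** *Let $F=(P_{0,T}\varphi)(x)$. Then*

$$EF(B^h)-E\varphi(Y_T)=-\frac c4\,h^{4H-1}\int_0^T\langle\mathcal W(s)\rangle_B\,ds+O(h^{4H-1+\delta}).$$

*Proof.* In (9), the kernel $K$ is now symmetric, and $K(s,t)=\sum_i\langle V_i(s)V_i(t)\rangle$ for $s\le t$.

**Step 1: the kernel near the diagonal.** Fix an interior $k$. Write $\langle A\rangle_k=\langle A(t_k)\rangle$, abbreviate $W=[V_j,V_i]$, and put

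$$w(s)=\int_{-\infty}^sr(s,v)\,dv .$$

Let $s<t$ lie in $\bigcup_{|l-k|\le R}I_l$. We compute $\partial_sK$ from (8), splitting the integral into $v<s$, $s<v<t$ and $v>t$. By (4), the integrals of $r(s,\cdot)$ over these three parts of $\mathbb R$ are

$$w(s),\qquad -w(s)-\tfrac12\partial_sb,\qquad\tfrac12\partial_sb .$$

By (3), the mass of $|r(s,\cdot)|$ outside $\Lambda_k$ is $O(h^{2H-1}\omega)$. Inside $\Lambda_k$ we freeze all times at $t_k$, using (F). The drift term in (8) is $O(1)$, which is also $O(h^{2H-1}\omega)$. The same argument applies to $\partial_tK$. Up to errors $O(h^{2H-1}\omega)$, we obtain

$$\partial_sK=\sum_{i,j}\Big[w(s)\langle V_jWV_i\rangle_k-\big(w(s)+\tfrac12\partial_sb\big)\langle WV_jV_i\rangle_k+\tfrac12\partial_sb\,\langle WV_iV_j\rangle_k\Big],$$

$$\partial_tK=\sum_{i,j}\Big[-\tfrac12\partial_tb\,\langle V_jV_iW\rangle_k+\big(w(t)+\tfrac12\partial_tb\big)\langle V_iV_jW\rangle_k-w(t)\langle V_iWV_j\rangle_k\Big].$$

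The right-hand sides equal $\alpha w(s)-\frac12\langle\mathcal W\rangle_k\partial_sb$ and $\beta w(t)-\frac12\langle\mathcal W\rangle_k\partial_tb$, where

$$\alpha=\sum_{i,j}\langle[V_j,W]V_i\rangle_k,\qquad\beta=\sum_{i,j}\langle V_i[V_j,W]\rangle_k .$$

We claim that $\alpha=\beta$. Indeed, $\beta-\alpha=\langle S\rangle_k$ with $S=\sum_{i,j}[V_i,[V_j,W]]$. Since $[[V_i,V_j],W]=0$, the Jacobi identity gives $S=\sum_{i,j}[V_j,[V_i,W]]$. Exchanging $i$ and $j$ changes the sign of $W$, so $S=-S=0$.

Let $\pi(s)=\int_0^sw$. The symmetric Lipschitz function

$$K(s,t)+\tfrac12\langle\mathcal W\rangle_k\,b(s,t)-\alpha\big(\pi(s)+\pi(t)\big)$$

therefore has oscillation $O(h^{2H}\omega)$ on each $Q_{kl}$ with $|l-k|\le R$.

**Step 2: summation.** By Lemma 5, (3) and (4), the functions $K$, $b$ and $\pi(s)+\pi(t)$ have oscillation $O(h^{2H})$ on every square where they are defined. By (5), the squares with $|l-k|>R$ contribute $O(h^{4H}\omega)$ to their integrals against $\Gamma$. Step 1 and (5) thus give

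$$\sum_{l=0}^{n-1}\iint_{Q_{kl}}K\,\Gamma=\sum_{l\in\mathbb Z}\iint_{Q_{kl}}\Big(-\tfrac12\langle\mathcal W\rangle_k\,b+\alpha\pi(s)+\alpha\pi(t)\Big)\Gamma+O(h^{4H}\omega).$$

The term with $\pi(s)$ vanishes by (4). For the term with $\pi(t)$, note that $w$ is $h$-periodic and $\Gamma$ has mean zero on each square. So $\iint_{Q_{kl}}\pi(t)\Gamma$ depends only on $l-k$. Its sum over $l$ then equals its sum over $k$, which vanishes by (4) and the symmetry of $\Gamma$.

By scaling and translation invariance,

$$\gamma(\theta):=-h^{-4H}\sum_{l\in\mathbb Z}\iint_{Q_{kl}}b\,\Gamma$$

is independent of $h$ and $k$. It is affine in $\theta$.

Each non-interior $k$ contributes $O(h^{4H})$ to (9). Sum over $k$, apply (10), and integrate in $\theta$. This gives

$$EF(B^{h/2})-EF(B^h)=\tfrac14\gamma(\tfrac12)\,h^{4H-1}\int_0^T\langle\mathcal W(s)\rangle_B\,ds+O(h^{4H-1+\delta}).\tag{11}$$

**Step 3: the constant.** Take $h=1$ and put $b_\pm=b_{1/2}\pm b_1$. In this step, double integrals are over $[0,1]\times\mathbb R$. By definition,

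$$\gamma(\tfrac12)=\tfrac14\iint b_+\,\partial_s\partial_tb_- .$$

For $h\in\{1,\frac12\}$ and $u=t-s\to\pm\infty$,

$$\partial_tb_h=a'(u)+O(|u|^{2H-2}),\qquad\partial_sb_h=-a'(u)+O(|u|^{2H-2}),$$

$$\partial_s\partial_tb_h=-a''(u)+O(|u|^{2H-3}).$$

So $b_+\partial_s\partial_tb_-$ and $|\nabla b_+||\nabla b_-|$ are $O(|u|^{4H-3})$, which is integrable, and $b_+\nabla b_-\to0$. We may therefore integrate by parts in $t$. All these functions are invariant under $(s,t)\mapsto(s+1,t+1)$, so we may equally integrate over $\mathbb R\times[0,1]$ and integrate by parts in $s$. Averaging the two results gives

$$\gamma(\tfrac12)=-\tfrac18\iint(\partial_sb_+\,\partial_tb_-+\partial_tb_+\,\partial_sb_-)=\tfrac14(J_1-J_{1/2}),$$

where

$$J_h=\iint\big(a'(t-s)^2+\partial_sb_h\,\partial_tb_h\big).$$

This integral converges absolutely, since $1/4<H<1/2$. Scaling gives $J_{1/2}=2^{1-4H}J_1$.

On $[0,1]\times[l,l+1]$, the function $\partial_tb_1$ depends only on $s$, and $-\partial_sb_1$ depends only on $t$. Both have mean $\frac12(\sigma_l+\sigma_{l-1})$. The integral of $\partial_sb_1\partial_tb_1$ over this square is therefore

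$$-\tfrac14(\sigma_l+\sigma_{l-1})^2=\rho(l)^2-\tfrac12(\sigma_l^2+\sigma_{l-1}^2).$$

Sum over $|l|\le L$ and let $L\to\infty$. The end terms vanish because $a'$ and $\sigma_l$ tend to zero. We get

$$J_1=\lambda+\sum_l\Big(\int_l^{l+1}a'(u)^2du-\sigma_l^2\Big)=\lambda+\nu=4c .$$

Thus $\gamma(\frac12)=(1-2^{1-4H})c$. Summing (11) over the meshes $2^{-i}h$, $i\ge0$, proves the proposition. ∎

## 4. General schemes

From now on the driver is $B^h$, which has the law of $X^{h,0}$. Put

$$\varepsilon=h^H,\qquad\xi_k=\Delta B_k/\varepsilon,\qquad\bar t_k=t_k+h/2,\qquad\eta=\sqrt n\,\varepsilon^2 .$$

Then $\eta^2=Th^{4H-1}$ and $\eta\le Ch^\delta$. Both $\varepsilon$ and $h/\varepsilon^2$ are powers of $h$ with exponent strictly greater than $\delta$. We take $h$ small enough that $h^{2H}\le z_0$.

### 4.1 Weighted Hermite variations

A *Hermite monomial of degree $q\ge0$* is a Wick product $\mathfrak h(\xi)={:}\xi^{i_1}\cdots\xi^{i_q}{:}$. We call its $q$ factors *legs*. The direction associated with $\xi^i_k$ in (7) is $g_ke_i$, where

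$$\dot g_k=\varepsilon h^{-1}\rho(l-k)\ \text{ on }I_l,\qquad\|\dot g_k\|_{L^1}\le C\varepsilon .$$

Wick's product formula, followed by repeated use of (7), gives

$$E\Big[G\prod_{a=1}^M\mathfrak h_a(\xi_{k_a})\Big]=\sum_{\text{pairings}}\ \prod_{\text{pairs}}\delta_{ii'}\,\rho(k_a-k_{a'})\ \ E\Big[\Big(\prod_{\text{unpaired legs}}\partial_{g_{k_a}e_i}\Big)G\Big].\tag{12}$$

The sum is over partial pairings of the legs in which each pair joins a leg $\xi^i_{k_a}$ to a leg $\xi^{i'}_{k_{a'}}$ with $a\ne a'$.

The next lemma extends the second and fourth moment estimates of [NRS, §3.1] to all orders and to our weights.

**Lemma 8.** *Let $\mathfrak h_a$ have degree $q_a$, and suppose the functionals $G_{\mathbf k}$ satisfy (6) uniformly in $\mathbf k\in\{0,\dots,n-1\}^M$. Then*

$$\sum_{\mathbf k}\Big|E\Big[G_{\mathbf k}\prod_{a=1}^M\mathfrak h_a(\xi_{k_a})\Big]\Big|\le C\prod_{a=1}^M\big(\sqrt n+n\varepsilon^{q_a}\big).$$

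*Proof.* Each pairing in (12) defines a graph on $\{1,\dots,M\}$. By (6), each unpaired leg contributes a factor $C\varepsilon$. The resulting bound factorises over connected components.

An isolated vertex $a$ contributes at most $Cn\varepsilon^{q_a}$. For a component with $j\ge2$ vertices, keep only the factors $|\rho|$ along a spanning tree. Since $\sum_l|\rho(l)|<\infty$, the component contributes at most $Cn\le Cn^{j/2}$. ∎

### 4.2 The one-step operator

Both halves of the $k$th Wong–Zakai step equal $\Theta$ with $z=\Delta B_k$. Define

$$y_k=\Phi_{t_k,\bar t_k}(Y^h_k),\qquad y_k^+=y_k+\mathcal E(y_k;\Delta B_k,\varepsilon^2,h).$$

With $\bar t_{-1}=0$ and $y^+_{-1}=x$, we have

$$y_k=\Phi_{\bar t_{k-1},\bar t_k}(y^+_{k-1}),\qquad Y^h_n=\Phi_{\bar t_{n-1},T}(y^+_{n-1}).\tag{13}$$

Let $\Omega_h=\{\max_k|\Delta B_k|\le z_0\}$. The probability of its complement is smaller than every power of $h$. On $\Omega_h$, the maps $\Theta-\mathrm{id}$ and $\mathcal E$ are bounded. So all the points $y_k,y_k^+$ lie in a deterministic ball $\mathbb B$ of radius $Cn$.

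By (2) and Taylor's formula, uniformly in space and for $|\varepsilon\xi|\le z_0$,

$$\mathcal E(\cdot\,;\varepsilon\xi,\varepsilon^2,h)=\sum_{q=2}^4\varepsilon^qU_q(\xi)+h\varepsilon U_1(\xi)+O\big((\varepsilon^5+h\varepsilon^2)(1+|\xi|)^5\big).$$

Here $U_1$ is linear in $\xi$, and we used $h\le\varepsilon^2$. Define the operators

$$S(\xi)f=U_4(\xi)f+\tfrac12\nabla^2f\big(U_2(\xi),U_2(\xi)\big),$$

$$L_k=\varepsilon^2U_2(\xi_k)+\varepsilon^3U_3(\xi_k)+h\varepsilon U_1(\xi_k)+\varepsilon^4S(\xi_k).$$

On $\Omega_h$, for every smooth $f$,

$$|f(y_k^+)-f(y_k)-L_kf(y_k)|\le C(\varepsilon^5+h\varepsilon^2)(1+|\xi_k|)^{15}\|f\|_{C^3(\mathbb B)} .\tag{14}$$

The operator $L_k$ is a finite sum of terms $\mu\,\mathfrak h(\xi_k)A$, with $A\in\mathcal A$ fixed and $\mathfrak h$ a Hermite monomial of degree $q$. By parity, the possible *types* $(\mu,q)$ are

$$(\varepsilon^2,2),\quad(\varepsilon^3,1),\quad(\varepsilon^3,3),\quad(h\varepsilon,1),\quad(\varepsilon^4,0),\quad(\varepsilon^4,2),\quad(\varepsilon^4,4).$$

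For these types,

$$\mu(\sqrt n+n\varepsilon^q)\le\begin{cases}C\eta&\text{for the type }(\varepsilon^2,2),\\ C\eta(\varepsilon+\eta)\le C\eta h^\delta&\text{for all other types.}\end{cases}\tag{15}$$

### 4.3 A perturbed test function

For $-1\le k\le n-1$, put $u_k^{(0)}=P_{\bar t_k,T}\varphi$ and

$$u_k^{(j)}=\sum_{k<l_1<\dots<l_j<n}P_{\bar t_k,\bar t_{l_1}}L_{l_1}P_{\bar t_{l_1},\bar t_{l_2}}\cdots L_{l_j}P_{\bar t_{l_j},T}\,\varphi\qquad(j\ge1).$$

**Lemma 9.** $\displaystyle E\varphi(Y^h_n)=E\big[u^{(0)}_{-1}(x)+u^{(1)}_{-1}(x)+u^{(2)}_{-1}(x)\big]+O(\eta^2h^\delta)$.

*Proof.* Let $p$ be even and let $\partial^\kappa$ be a spatial derivative. Expanding $(\partial^\kappa u_k^{(j)}(y))^p$ gives sums of the form in Lemma 8, with $M=jp$ and with products of chains as weights. By (15),

$$\sup_{k,y}\|\partial^\kappa u_k^{(j)}(y)\|_{L^p}\le C\eta^j .\tag{16}$$

Cover $\mathbb B$ by $O(n^m)$ unit cubes. For $p>m$, the Sobolev embedding $W^{4,p}\subset C^3$ on each cube gives $E\|u_k^{(j)}\|^p_{C^3(\mathbb B)}\le Cn^m\eta^{jp}$. Since $p$ is arbitrary, for every $\zeta>0$,

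$$\big\|\,\|u_k^{(j)}\|_{C^3(\mathbb B)}\big\|_{L^2}\le C_{\zeta,j}\,n^\zeta\eta^j .\tag{17}$$

Fix $\ell\ge2$ and put $u_k=\sum_{j=0}^\ell u_k^{(j)}$. Separating the terms with $l_1=k$ in $u_{k-1}$ gives

$$u_{k-1}=P_{\bar t_{k-1},\bar t_k}\big(u_k+L_ku_k-L_ku_k^{(\ell)}\big).$$

By (13), $u_{n-1}(y^+_{n-1})=\varphi(Y^h_n)$. Telescoping the differences $u_k(y_k^+)-u_{k-1}(y^+_{k-1})$ gives the exact identity

$$\varphi(Y^h_n)-u_{-1}(x)=\sum_{k=0}^{n-1}\big[u_k(y_k^+)-u_k(y_k)-L_ku_k(y_k)\big]+\sum_{k=0}^{n-1}L_ku_k^{(\ell)}(y_k).$$

By (14), (17) and Cauchy–Schwarz,

$$E\big[1_{\Omega_h}|\varphi(Y^h_n)-u_{-1}(x)|\big]\le Cn^\zeta\big[\eta^2(\varepsilon+h/\varepsilon^2)+n\varepsilon^2\eta^\ell\big].$$

This is $O(\eta^2h^\delta)$ when $\zeta$ is small and $\ell$ is large. The complement of $\Omega_h$ is negligible, because $\varphi$ is bounded and $u_{-1}(x)$ is bounded in $L^2$. Finally, by (16), the terms of $u_{-1}(x)$ with $j\ge3$ contribute $O(\eta^3)=O(\eta^2h^\delta)$. ∎

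### 4.4 Proof of Theorem 1

The term $Eu^{(0)}_{-1}(x)=EF(B^h)$ is given by Proposition 7. We compute the other two terms in Lemma 9.

**The first-order term.** The quantity $Eu^{(1)}_{-1}(x)$ is a sum, over $k$ and over the terms of $L_k$, of expressions

$$\mu\,E[\mathfrak h(\xi_k)G_k],\qquad G_k=(P_{0,\bar t_k}AP_{\bar t_k,T}\varphi)(x).$$

By (12) and (6), each is $O(\mu\varepsilon^q)$. So the types $(\varepsilon^3,3)$, $(h\varepsilon,1)$, $(\varepsilon^4,2)$ and $(\varepsilon^4,4)$ contribute $O(n(\varepsilon^6+h\varepsilon^2))=O(\eta^2h^\delta)$ in total.

The types $(\varepsilon^2,2)$ and $(\varepsilon^3,1)$ have $\mu\varepsilon^q=\varepsilon^4$. For them we use the symmetry about the midpoint. Let $k$ be interior and $q\in\{1,2\}$. By (12),

$$E[\mathfrak h(\xi_k)G_k]=\int_{[0,T]^q}E\big[D^{i_1}_{v_1}\cdots D^{i_q}_{v_q}G_k\big]\prod_{j=1}^q\dot g_k(v_j)\,dv .$$

Restricting the integral to $\Lambda_k^q$ costs $O(\varepsilon^q\omega)$. Freezing all times at $\bar t_k$ by (F) costs the same. After freezing, the expectation is constant on each region given by an ordering of $v_1,\dots,v_q,\bar t_k$.

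The integrals of $\dot g_k$ over the two halves of $\Lambda_k$ are both equal to

$$\mathfrak m=\varepsilon\Big(\frac12+\sum_{l=1}^{3R}\rho(l)\Big)=\frac\varepsilon2\,\sigma_{3R}=O(\varepsilon\omega).$$

So the integral of $\prod_j\dot g_k(v_j)$ over each region is $\mathfrak m$ if $q=1$, and is $\mathfrak m^2$ or $\mathfrak m^2/2$ if $q=2$. Hence $E[\mathfrak h(\xi_k)G_k]=O(\varepsilon^q\omega)$. Including the $O(n\omega)$ non-interior indices, these two types contribute $O(\eta^2\omega)$.

Only the type $(\varepsilon^4,0)$ remains. Its operator is $E\,S(\xi)$, and

$$E\,S(\xi)f=E\,U_4(\xi)f+\sum_{i,j}\nabla^2f(N_{ij},N_{ij})=N_0f+\sum_{i,j}N_{ij}^2f .$$

Therefore

$$Eu^{(1)}_{-1}(x)=\varepsilon^4\sum_k\Big\langle\Big(N_0+\sum_{i,j}N_{ij}^2\Big)(\bar t_k)\Big\rangle+O(\eta^2h^\delta).\tag{18}$$

**The second-order term.** By Lemma 8 and (15), every part of $Eu^{(2)}_{-1}(x)$ is $O(\eta^2h^\delta)$, except the part in which both factors have type $(\varepsilon^2,2)$. Apply (12) to that part. The empty pairing contributes $O(n^2\varepsilon^8)=O(\eta^4)$. Pairings with one pair contribute $O(n\varepsilon^6)=O(\eta^2\varepsilon^2)$. The two complete pairings give

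$$2\varepsilon^4\sum_{k<l}\rho(l-k)^2\sum_{i,j}\langle N_{ij}(\bar t_k)N_{ij}(\bar t_l)\rangle .$$

By Lemma 5, replacing $\bar t_l$ by $\bar t_k$ changes the bracket by $O((l-k)\varepsilon^2)$. Since $\sum_{l\ge1}l\rho(l)^2<\infty$, the total error is $O(n\varepsilon^6)$. For the same reason, extending the sum over $l$ to infinity then costs $O(\varepsilon^4)$. As $2\sum_{l\ge1}\rho(l)^2=\lambda-1$, we obtain

$$Eu^{(2)}_{-1}(x)=(\lambda-1)\,\varepsilon^4\sum_k\sum_{i,j}\langle N_{ij}^2(\bar t_k)\rangle+O(\eta^2h^\delta).\tag{19}$$

Insert (18) and (19) into Lemma 9. Using $\varepsilon^4=h\cdot h^{4H-1}$ and (10), we find

$$E\varphi(Y^h_n)-EF(B^h)=h^{4H-1}\int_0^T\Big\langle\Big(\lambda\sum_{i,j}N_{ij}^2+N_0\Big)(s)\Big\rangle_Bds+O(h^{4H-1+\delta}).$$

Adding Proposition 7 proves Theorem 1. ∎

## 5. Consequences

**Proof of Corollary 2.** Lemma 4 gives $|\mathcal C_T(\varphi)|\le C\|\varphi\|_{C_b^2}$. By (R2), Lemma 4 on $[0,1]$, and dominated convergence,

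$$T^{-1}\mathcal C_T(\varphi)\longrightarrow\mathcal L\varphi(x)\qquad(T\to0).$$

Choose $\varphi$ with $\mathcal L\varphi(x)\ne0$. For all small $T$, the functional $\mathcal C_T$ is then nonzero, linear and continuous, so its kernel is a closed hyperplane. Outside this kernel, Theorem 1 gives the exact order.

The matrix of second-order coefficients of $\mathcal L$ at $x$ is

$$\lambda\sum_{i,j}N_{ij}(x)^{\otimes2}-\frac c4\sum_{i,j}[V_i,V_j](x)^{\otimes2}.$$

For the modified Euler scheme, $N_{ij}=-\frac14(\nabla_{V_i}V_j+\nabla_{V_j}V_i)$, so the matrix is a polynomial in $(V_i(x),\nabla V_i(x))_i$. It is not identically zero: take $V_2=\dots=V_d=0$ and $\nabla_{V_1}V_1(x)\ne0$. For the other listed schemes $N_{ij}=0$, so the matrix is nonzero as soon as one bracket is nonzero at $x$. ∎

**An example valid for every $T$.** Take $m=d=2$, $x=0$, $V_0=0$, $V_1=\partial_1$ and $V_2=\sin(y_1)\partial_2$. Put $W=[V_1,V_2]=\cos(y_1)\partial_2$.

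For the Wong–Zakai scheme, $\mathcal L=-\frac c2W^2$. For the modified Euler scheme, $N_{12}=N_{21}=-W/4$ and $N_{11}=N_{22}=0$. Its defect is linear in the second coordinate of $z$, and $\nabla_WW=0$, so $N_0=0$. Hence

$$\mathcal L=\Big(\frac\lambda8-\frac c2\Big)W^2=-\frac\nu8W^2 .$$

Let $\varphi(y)=\cos y_2$, and let $Z=\int_0^T\sin(B^1_t)\,dB^2_t$ be the second coordinate of $Y_T$. Then

$$\langle W^2(s)\rangle_B=-E\big[\cos^2(B^1_s)\cos Z\big].$$

Given $B^1$, the variable $Z$ is a limit of centred Gaussian variables, so it is centred Gaussian and $E[\cos Z\mid B^1]>0$. Therefore $\mathcal C_T(\varphi)>0$ for both schemes and every $T>0$.

**Proof of Corollary 3.** The scheme is admissible, with $N_{ii}=0$ and

$$N_{ij}=N_{ji}=\tfrac12\sqrt{c/\lambda}\,[V_i,V_j]\qquad(i<j).$$

Thus $\lambda\sum_{i,j}N_{ij}^2=\frac c4\mathcal W$. Also $\mathrm{id}+\mathcal E=\exp(\varepsilon^2U_2)$, so $U_4=\frac12\nabla_{U_2}U_2$ and $E\,U_4=\sum_{i,j}\nabla_{N_{ij}}N_{ij}$. Hence $N_0=0$ and $\mathcal L=0$, and Theorem 1 gives the first claim.

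Replacing the exponentials by fourth-order Runge–Kutta steps preserves admissibility and changes $\Psi|_{h=0}$ by $O(|z|^5)$. So $U_2$ and $U_4$ are unchanged.

The extrapolation formula follows by applying Theorem 1 with steps $h$ and $h/2$. ∎
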